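\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\newenvironment{proof}
{\noindent{\em Proof:\ }}{\hfill$\Box$\\}
\newenvironment{proofof}[1]
{\medskip\noindent{\em Proof of {#1}:\ }}{\hfill$\Box$\\}

\newcommand\dist{\partial}
\newcommand\eps{\varepsilon}
\newcommand\Ex{\mathbb E}
\renewcommand\labelenumi{\rm(\roman{enumi})}

\begin{document}
\title{\bf A logarithmic diameter bound for\\
almost-bipartite and bipartite\\ distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an almost-bipartite distance-regular graph with diameter $D$,
valency $k\geq3$ and girth $g$. We prove that it is a folded cube or an Odd
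graph unless $D\leq Cg^2\log k$, where $C$ is an absolute constant.
The $Q$-polynomial property is not assumed. The same bound holds for bipartite
distance-regular graphs other than doubled Odd graphs and quotients of cubes.
We also obtain $D\leq1000\log k$ for every distance-regular graph with an
induced $K_{2,3}$.
\end{abstract}

%*****************************************************************************
\section{Introduction}
%*****************************************************************************

Our main result is as follows. All logarithms are to base 2.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $\Gamma$ be a distance-regular graph with diameter $D$, valency $k\geq3$
and girth $g$, such that $a_i=0$ for $i<D$ and $a_D\neq0$.
Then at least one of the following holds.
\begin{enumerate}
\item $\Gamma$ is the folded $(2D+1)$-cube.
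\item $\Gamma$ is the Odd graph of valency $D+1$.
\item $D\leq Cg^2\log k$.
\end{enumerate}
\end{theorem}

\noindent
We prove two companion results.

\begin{theorem}\label{thm:bip}
Let $\Gamma$ be a bipartite distance-regular graph with diameter $D$,
valency $k\geq3$ and girth $g$. Then at least one of the following holds.
\begin{enumerate}
\item $c_2=2$, $c_3=3$, and $\Gamma$ is covered by the $k$-cube.
\item $\Gamma$ is a doubled Odd graph.
\item $D\leq50g^2\log k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:k23}
Let $\Gamma$ be any distance-regular graph with diameter $D$ and valency $k$.
If $\Gamma$ has an induced subgraph $K_{2,3}$, then $D\leq1000\log k$.
\end{theorem}

\noindent
Some comments on these theorems are in order.

\begin{remark}\rm
Lang and Terwilliger \cite{lt} proved that the $Q$-polynomial
almost-bipartite distance-regular graphs with $D\geq4$ are the odd polygons,
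the folded cubes of odd valency and the Odd graphs. We know of no other
almost-bipartite distance-regular graph with $D\geq4$, $Q$-polynomial or not.
By Theorem \ref{thm:main}, any other example has $k\geq2^{D/(Cg^2)}$.
So for bounded girth their list is complete, with no algebraic hypothesis,
until the valency becomes exponential in the diameter.
\end{remark}

\begin{remark}\rm
For bipartite graphs Terwilliger \cite{terwBip} proved
$D\leq(k-1)(g-2)/2+1$. Koolen \cite{koolen} determined when equality holds and
improved the bound. For graphs with an induced quadrangle Terwilliger
\cite{terwQuad} proved $D\leq(k+c_D)/(a_1+2)$. Further diameter bounds appear in
\cite{bdkm,bhk,chenliu,ivanov,np}; see \cite{dkt} for a survey.
The earlier bounds in terms of $k$ and $g$ that we know grow at least linearly
with $k$. There is one exception: for bipartite graphs with $c_2\geq3$, a
logarithmic bound can be read off from an inequality of Curtin \cite{curtin}.
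Pyber's bound \cite{pyber} is logarithmic in the number of vertices, not in
the valency.
\end{remark}

\begin{remark}\rm
The order $\log k$ in Theorems \ref{thm:bip} and \ref{thm:k23} is best
possible. The dual polar graph $D_D(2)$ is bipartite with $c_2=3$ and
$k=2^D-1$. Further graphs with the same intersection numbers were recently
constructed in \cite{qxgk}.
\end{remark}

\begin{remark}\rm
We do not bound the girth, and we do not classify the graphs in
Theorem \ref{thm:bip}(i). We have not computed $C$.
Theorem \ref{thm:main} says nothing about larger valencies, so it does not
contain the theorem of \cite{lt}.
\end{remark}

%*****************************************************************************
\section{Preliminaries}
%*****************************************************************************

Let $\Gamma$ be a distance-regular graph with vertex set $X$, distance function
$\dist$, diameter $D$, valency $k$ and intersection numbers $a_i,b_i,c_i$.
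Write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $k_i$
for its size. The facts in this paragraph and the next are in
\cite[Section 4.1]{bcn}.
The $c_i$ are nondecreasing, the $b_i$ are nonincreasing, and
$k_ib_i=k_{i+1}c_{i+1}$. Moreover $c_i\leq b_j$ whenever $i+j\leq D$.

The $D+1$ distinct eigenvalues of $\Gamma$ are those of the symmetric
tridiagonal matrix with diagonal entries $a_i$ and off-diagonal entries
$\sqrt{b_ic_{i+1}}$. We call it the {\em Jacobi matrix} of $\Gamma$.
The {\em cosines} of an eigenvalue $\theta$ are defined by $u_0=1$ and
$c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i$. The rank of the matrix
$(u_{\dist(x,y)})_{x,y\in X}$ is the multiplicity of $\theta$.
The all-ones matrix is a polynomial of degree $D$ in the adjacency matrix, with
leading coefficient $(c_1\cdots c_D)^{-1}$. Hence
\begin{equation}\label{e:prod}
\prod_{\theta\neq k}(k-\theta)=|X|\,c_1\cdots c_D,
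\end{equation}
where the product runs over the distinct eigenvalues.

An {\em arc} is an ordered pair $(x,z)$ of adjacent vertices. For $0\leq i<D$ put
\[
W_i(x,z)=\Gamma_i(x)\cap\Gamma_{i+1}(z).
\]
This set has size $k_ib_i/k=k_{i+1}c_{i+1}/k$.
Let $z,z'$ be distinct nonadjacent neighbors of $x$, and let $0<i<D$.
Then $\Gamma_{i-1}(z)\cap\Gamma_{i+1}(z')$ lies in $\Gamma_i(x)$, and its size does
not depend on $z,z'$. Averaging over the $kb_1$ choices of $(z,z')$ gives
\begin{equation}\label{e:pair}
|\Gamma_{i-1}(z)\cap\Gamma_{i+1}(z')|=\frac{k_ib_ic_i}{kb_1}.
\end{equation}

Call $\Gamma$ {\em almost-bipartite} if $a_i=0$ for $i<D$ and $a_D\neq0$.
In that case its bipartite double $2.\Gamma$ is a bipartite distance-regular
graph of diameter $2D+1$ and valency $k$, whose antipodal quotient is $\Gamma$.
The two graphs have the same $c_i$ for $i\leq D$, and $2.\Gamma$ has
$c_{2D+1-i}=k-c_i$ \cite[Theorem 1.11.1, Proposition 4.2.2]{bcn}.
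The {\em doubled Odd graphs} are the bipartite doubles of the Odd graphs.

We quote three results. A {\em covering} is a surjective graph homomorphism
that is bijective on each neighborhood.

\begin{lemma}\label{l:quote}
Let $\Gamma$ be a bipartite distance-regular graph with valency $k\geq3$ and
girth $2h+2$.
\begin{enumerate}
\item {\rm\cite{terwBip}} We have $c_{i+h}\geq c_i+1$ for $1\leq i\leq D-h$.
Consequently $D\leq kh$.
\item {\rm\cite[Proposition 4.3.6, Corollary 4.3.7]{bcn}} If $c_2=2$ and
$c_3=3$, then there is a covering from the $k$-cube onto $\Gamma$.
\item {\rm\cite{cuypers,koolen}} If $D\geq5$, $c_2=1$ and $c_3=c_4=2$, then
$\Gamma$ is a doubled Odd graph.
\end{enumerate}
\end{lemma}

%*****************************************************************************
\section{Setup}
%*****************************************************************************

The plan is to show that, if the $c_i$ grow slowly, then a distance function
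nearly always changes in the same way along two parallel arcs. A short chain of
parallel arcs joining two arcs that behave independently then forces
exponential growth. Parallelism is the relation of Djokovi\'c \cite{djokovic}.
The telescoping in Lemma \ref{l:sum} is akin to the curvature arguments of
\cite{chenliu}.

\begin{notation}\label{n:bip}\rm
In this section and the next, $\Gamma$ is a bipartite distance-regular graph
with valency $k\geq3$ and girth $g=2h+2$. Thus $b_i=k-c_i$ and
$c_h=1<c_{h+1}$, and each path of length at most $h+1$ is a geodesic. Put
\[
d=\lfloor D/2\rfloor,\qquad\delta_i=c_{i+1}-c_i.
\]
Note that $c_i\leq k/2\leq b_i$ for $i\leq d$. Random choices are uniform.
\end{notation}

\begin{definition}\rm
The {\em slope} of an arc $(x,z)$ at a vertex $w$ is
$\dist(w,z)-\dist(w,x)\in\{1,-1\}$.
We say $w$ {\em separates} two arcs if their slopes at $w$ differ.
Arcs $(x,z)$ and $(y,u)$ are {\em $j$-parallel} if $y\in W_j(x,z)$ and
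$u\in W_j(z,x)$.
\end{definition}

Let $(y,u)$ be an arc from $\Gamma_j(x)$ to $\Gamma_{j+1}(x)$. Then $(x,z)$ is
$j$-parallel to $(y,u)$ exactly when the neighbor $z$ of $x$ lies in
$\Gamma_j(u)\setminus\Gamma_{j-1}(y)$. There are $\delta_j$ such $z$.

For $y\in\Gamma_j(x)$, the mean of $\dist(w,y)$ over $w\in\Gamma_i(x)$ depends
only on $i$ and $j$. Denote it by $\rho(i,j)$, and note that
$\rho(i,j)=\rho(j,i)$.

\begin{lemma}\label{l:mean}
For $0\leq i,j<D$ there are scalars $\mu_{ij},\mu'_{ij}$ such that, for every
arc $(x,z)$, the mean of $\dist(w,y)$ over $w\in W_i(x,z)$ is $\mu_{ij}$ for each
$y\in W_j(x,z)$ and $\mu'_{ij}$ for each $y\in W_j(z,x)$.
\end{lemma}

\begin{proof}
We have $W_0(x,z)=\{x\}$ and $W_i(x,z)=\Gamma_i(x)\setminus W_{i-1}(z,x)$.
By induction on $i$, the sum of $\dist(w,y)$ over $w\in W_i(x,z)$ depends only
on $i$, $\dist(x,y)$ and $\dist(z,y)$.
\end{proof}

\noindent
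Define
\[
\tau_{ij}=\mu'_{ij}-\mu_{ij},\qquad
\eps_{ij}=\frac{1-\tau_{ij}}2,\qquad
\sigma_{ij}=\frac{b_i\eps_{ij}+c_i\eps_{i-1,j}}k,
\]
where $\eps_{-1,j}=0$.

\begin{lemma}\label{l:sep}
Let $(x,z)$ and $(y,u)$ be $j$-parallel. A random vertex of $W_i(x,z)$ separates
them with probability $\eps_{ij}$, and so does a random vertex of $W_i(z,x)$.
A random vertex of $\Gamma_i(x)$ separates them with probability $\sigma_{ij}$.
\end{lemma}

\begin{proof}
On $W_i(x,z)$ the first arc has slope 1 and the second has mean slope
$\tau_{ij}$. This gives the first claim, and reversing both arcs gives the
second. For the third, note that $\Gamma_i(x)$ is the disjoint union of
$W_i(x,z)$ and $W_{i-1}(z,x)$, in proportions $b_i/k$ and $c_i/k$.
\end{proof}

\begin{lemma}\label{l:sum}
Suppose $j\geq1$, $\delta_j>0$ and $2j\leq n\leq d$. Then
\[
\sum_{i=0}^n\eps_{ij}\leq\frac{2jc_{n+j}}k,\qquad
\sum_{i=0}^n\sigma_{ij}\leq\frac{4jc_{n+j}}k.
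\]
\end{lemma}

\begin{proof}
Fix an arc $(x,z)$ and take $w$ at random in $W_i(x,z)$. Let $0\leq l\leq j$.
Compute the mean distance from $w$ to $\Gamma_l(x)$ and to $\Gamma_l(z)$,
splitting each sphere as in the previous proof. This yields
\[
k\rho(i,l)=b_l\mu_{il}+c_l\mu'_{i,l-1},\qquad
k\rho(i+1,l)=b_l\mu'_{il}+c_l\mu_{i,l-1},
\]
where the terms with $c_0$ vanish. Put $T_l=\sum_{i=0}^n\tau_{il}$.
Subtracting, summing over $i$ and using $\rho(0,l)=l$, we get
\[
b_lT_l-c_lT_{l-1}=k\bigl(\rho(n+1,l)-l\bigr).
\]
The right side is nonnegative, since $\rho(n+1,l)\geq n+1-l$.
By induction $T_l\geq0$ for $l\leq j$. As $b_j\leq k$, it follows that
$T_j\geq\rho(n+1,j)-j$.

Now fix $w\in\Gamma_{n+1}(x)$ and take a random geodesic $x=x_0,\ldots,x_j$.
Its end is uniform on $\Gamma_j(x)$. Given $x_l$ with $l<j$, there are
$b_l\geq k/2$ choices for $x_{l+1}$, and at most $c_{n+j}$ of them are closer
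to $w$. Therefore $\rho(n+1,j)\geq n+1+j-4jc_{n+j}/k$.
Since $\sum_{i=0}^n\eps_{ij}=(n+1-T_j)/2$, the first inequality follows.
The second follows from the first, because $\eps_{ij}\geq0$ by
Lemma \ref{l:sep}.
\end{proof}

%*****************************************************************************
\section{Growth}
%*****************************************************************************

We keep Notation \ref{n:bip} and give conditions under which the $c_i$ grow
exponentially.

\begin{lemma}\label{l:double}
Let $j\leq N$ be positive integers such that $\sum_{i=1}^nc_i\leq Nc_{n+j}$
whenever $2j\leq n\leq d-j$. Put $M=2N+j$. Then $c_{i+M}\geq2c_i$ for
$1\leq i\leq d-M$, and $d\leq M\log k$.
\end{lemma}

\begin{proof}
Taking $n=i+2N$ gives $2Nc_i\leq Nc_{i+M}$.
So $t=\lfloor(d-1)/M\rfloor$ satisfies $2^t\leq c_d\leq k/2$, and
$d\leq(t+1)M\leq M\log k$.
\end{proof}

\begin{lemma}\label{l:theta}
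Suppose $\delta_j\geq2$. Then $c_{i+17j}\geq2c_i$ for $1\leq i\leq d-17j$, and
$d\leq17j\log k$.
\end{lemma}

\begin{proof}
Choose distinct arcs $(x,z)$, $(x,z')$ that are $j$-parallel to the same arc
$(y,u)$. Let $1\leq i\leq d$. By (\ref{e:pair}), a random vertex of
$\Gamma_i(x)$ separates $(x,z)$ from $(x,z')$ with probability
$2b_ic_i/(k(k-1))\geq c_i/k$. Such a vertex separates one of these arcs from
$(y,u)$. So $c_i/k\leq2\sigma_{ij}$ by Lemma \ref{l:sep}.
By Lemma \ref{l:sum} we may apply Lemma \ref{l:double} with $N=8j$.
\end{proof}

\noindent
A large $\delta_j$ gives a faster rate.

\begin{lemma}\label{l:many}
Suppose $i,j\geq1$, $i+3j\leq d$ and $c_{i+3j}<k/(16j)$.
Then $c_{i+j}\geq\delta_jc_i/16$.
\end{lemma}

\begin{proof}
We may assume $\delta_j>0$. Fix an arc $(y,u)$ from $\Gamma_j(x)$ to
$\Gamma_{j+1}(x)$, and take $w$ at random in $\Gamma_i(x)$.
Among the $\delta_j$ arcs $(x,z)$ that are $j$-parallel to $(y,u)$, let $Y$ be
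the number with slope $-1$ at $w$. Put $\nu=\Ex Y=\delta_jc_i/k$.
By (\ref{e:pair}), two given arcs at $x$ both have slope $-1$ with probability
$c_i(c_i-1)/(k(k-1))$. Hence $\Ex Y^2\leq\nu+\nu^2$.

Let $\mathcal A$ be the event that $(y,u)$ has slope $-1$.
Lemma \ref{l:sum} with $n=i+2j$ gives $\eps_{i-1,j}\leq1/2$, so
$\Ex(Y1_{\mathcal A})\geq\nu/2$. By the Cauchy--Schwarz inequality,
\[
\Pr(\mathcal A)\geq\frac{\nu}{4(1+\nu)}.
\]
The mean slope of $(y,u)$ is $\rho(i,j+1)-\rho(i,j)$. So $\Pr(\mathcal A)$ is
the same for all $b_j$ choices of $u$, and averaging over them gives
$\Pr(\mathcal A)\leq c_{i+j}/b_j\leq2c_{i+j}/k<1/8$.
Thus $\nu<1$ and $2c_{i+j}/k\geq\nu/8$.
\end{proof}

\noindent
Next we treat the case in which $c_i$ increases twice within fewer than $h$
steps.

\begin{lemma}\label{l:euclid}
Suppose $k\geq g$, and suppose that $c_{h+1}=\cdots=c_j=2<c_{j+1}$ for some $j$
with $h<j<2h$. Then $d\leq81h^2\log k$.
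\end{lemma}

\begin{proof}
Note that $h\geq2$ and $k\geq6$. Put $r=j-h$. Let $2j\leq n\leq d-j$ and
$1\leq i\leq n$. Choose a random vertex $x$. Then choose, independently, a random
$w\in\Gamma_i(x)$ and a random geodesic $x=x_0,\ldots,x_{j+1}$.
Write $\alpha=(x_j,x_{j+1})$. Let $\beta=(x,z)$ be a random arc at $x$ that is
$j$-parallel to $\alpha$. Let $\gamma=(x_r,z')$ be the unique arc at $x_r$ that
is $h$-parallel to $\alpha$. We estimate three probabilities.

First, $w$ separates $\alpha$ from $\beta$ with probability $\sigma_{ij}$.

Second, consider $\alpha$ and $\gamma$. Modify the experiment by letting
$x_r,\ldots,x_{j+1}$ be a random geodesic from $x_r$, chosen without regard to
$x_0,\ldots,x_{r-1}$. Each original outcome $(w,x_0,\ldots,x_{j+1})$ is still
possible. Its old probability divided by its new one is
\[
\prod_{l=0}^h\frac{b_l}{b_{l+r}}\leq
\frac k{k-2}\Bigl(\frac{k-1}{k-2}\Bigr)^h\leq
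\frac32\Bigl(1+\frac1{2h}\Bigr)^h<3.
\]
In the modified experiment, condition on $\dist(w,x_r)=l$.
By distance-regularity $(w,x_r)$ is then uniform on the pairs at distance $l$.
So $w$ separates $\alpha$ from $\gamma$ with conditional probability
$\sigma_{lh}$. The original probability is therefore at most
$3\sum_l\sigma_{lh}$, where $l\geq0$ runs over $i-r,i-r+2,\ldots,i+r$.

Third, consider $\beta$ and $\gamma$, and fix everything except $w$.
Distances to $x_j$ and $x_{j+1}$ show that $z\neq x_1$ and $z'\neq x_{r-1}$.
So $z,x_0,\ldots,x_r,z'$ is a path of length $r+2\leq h+1$, hence a geodesic.
Thus $\gamma$ goes from $W_r(x,z)$ to $W_{r+1}(x,z)$.
With probability $c_i/k$ we have $w\in W_{i-1}(z,x)$, and then $\beta$ has
slope $-1$. By Lemma \ref{l:mean}, all arcs from $W_r(x,z)$ to $W_{r+1}(x,z)$
have the same mean slope on $W_{i-1}(z,x)$. Each vertex of $W_r(x,z)$ starts
$k-1$ such arcs, and for any given $w$ at most $c_{i+r}\leq k/2$ of them have
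slope $-1$. So $\gamma$ has slope 1 on at least $2/5$ of $W_{i-1}(z,x)$.
Hence $w$ separates $\beta$ from $\gamma$ with probability at least
$2c_i/(5k)$.

A vertex that separates $\beta$ from $\gamma$ separates one of them from
$\alpha$. Sum the resulting inequality over $1\leq i\leq n$.
Each $l\leq n+r$ occurs at most $r+1\leq h$ times, so Lemma \ref{l:sum} gives
\[
\frac25\sum_{i=1}^nc_i\leq(4j+12h^2)\,c_{n+j}\leq16h^2c_{n+j}.
\]
Now apply Lemma \ref{l:double} with $N=40h^2$.
\end{proof}

\noindent
The remaining pattern is in essence excluded by Koolen \cite{koolen}.
We give a direct count.

\begin{lemma}\label{l:plateau}
Suppose $k\geq4$, $c_{h+1}=\cdots=c_{2h}=2$ and $c_{2h+1}=3$. Then $h\leq2$.
\end{lemma}

\begin{proof}
Assume $h\geq3$ and put $p=k-2$. Fix an arc $(x,z)$ and $w\in W_{h+1}(x,z)$.
The vertices $y\in W_h(x,z)$ correspond bijectively to the paths of length $h$
from $x$ whose first step is not to $z$. The same holds for $u\in W_h(z,x)$
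with $x,z$ interchanged. Let $t(y)$ and $t(u)$ count the steps of slope $-1$ at
$w$ on these paths. Then
\[
\dist(w,y)=2h+1-2t(y),\qquad\dist(w,u)=2h+2-2t(u).
\]
Since $\delta_h=1$, adjacency matches $W_h(x,z)$ perfectly with $W_h(z,x)$.
Matched vertices satisfy $t(y)\leq t(u)$. So there are at least as many $y$ with
$t(y)\leq1$ as there are $u$ with $t(u)\leq1$.

We count these paths by the position of the step of slope $-1$. The third row
of the table applies to each of the $h-2$ interior positions.
\[
\begin{array}{c|cc}
\mbox{position}&\mbox{paths from }x&\mbox{paths from }z\\ \hline
\mbox{none}&(p-1)p^{h-1}&(p-1)p^{h-1}\\
1&2p^{h-1}&(p-1)p^{h-2}\\
2,\ldots,h-1&(p-1)^2p^{h-3}&(p-1)p^{h-2}\\
h&(p-1)p^{h-2}&2p^{h-1}
\end{array}
\]
The total for $z$ exceeds the total for $x$ by $(h-2)(p-1)p^{h-3}>0$,
a contradiction.
\end{proof}

%*****************************************************************************
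\section{Cubes}
%*****************************************************************************

This section deals with the almost-bipartite graphs whose double falls under
Theorem \ref{thm:bip}(i).

\begin{proposition}\label{p:cube}
There is an absolute constant $C_0$ with the following property.
Let $\Gamma$ be an almost-bipartite distance-regular graph such that $2.\Gamma$
has $c_2=2$ and $c_3=3$. Then $\Gamma$ is a folded cube or $D\leq C_0\log k$.
\end{proposition}

\noindent
We argue by contradiction, in the following setting.

\begin{notation}\label{n:cube}\rm
Let $\Gamma$ run through a sequence of graphs as in Proposition \ref{p:cube},
none of them a folded cube, along which $D/\lambda\to\infty$.
Here $\lambda=\log k$. The symbols $O$ and $o$ refer to this sequence, and we
discard initial terms as needed. Put $\Delta=2.\Gamma$.
The numbers $b_i,c_i,k_i,\delta_i$ now refer to $\Delta$, to which the previous
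section applies with $h=1$ and $d=D$.
Let $e$ be maximal such that $c_i=i$ for all $i\leq e$.
\end{notation}

Let $\pi$ be a covering from the $k$-cube onto $\Delta$.
Its fibers have equal size, so the orders of $\Delta$ and $\Gamma$ are powers
of 2. Eigenvectors lift along coverings, so every eigenvalue of either graph
has the form $k-2\xi$ with $\xi\in\{0,1,\ldots,k\}$.

If $e>D$, then $k=c_D+c_{D+1}=2D+1$ and $c_i=i$ for all $i$.
Then $\Delta$ is the $k$-cube and $\Gamma$ is a folded cube. Hence $e\leq D$.
Lemma \ref{l:quote}(i) gives $\delta_e\geq2$ and $k\to\infty$.
Lemma \ref{l:theta} gives $D\leq17e\lambda$, so $e\to\infty$.

We regard the vertices of the cube as subsets of $\{1,\ldots,k\}$, called
{\em words}, and write $+$ for symmetric difference. Fix a fiber of $\pi$, and
call its elements {\em codewords}. The {\em level} $f(S)$ of a word $S$ is its
distance to this fiber. By path lifting, it equals the distance in $\Delta$
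from $\pi(S)$ to the image of the fiber. Put
\[
K(S)=\{v:f(S+\{v\})<f(S)\}.
\]
This set has size $c_{f(S)}$. It is the union of the sets $S+B$, where $B$ runs
over the codewords nearest to $S$. Counting shortest paths, we find that a word
of level $i$ has $c_1\cdots c_i/i!$ nearest codewords.

\begin{lemma}\label{l:fisher}
Distinct words in a fiber are at distance at least $2e+2$. Moreover
$k\geq e^2/2$.
\end{lemma}

\begin{proof}
The minimum distance of a fiber is even, say $2i$, as $\Delta$ is bipartite.
A word midway between two codewords at this distance has level $i$ and at least
two nearest codewords. So $i>e$.

Take a word $S$ of level $e+2$, and consider the sets $S+B$ with $B$ a nearest
codeword. They have size $e+2$, and any two share at most one point.
A word of level $e+1$ has at least two nearest codewords. So each point of one
of these sets lies in another, and there are at least $e+3$ of them.
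Their union has at least $(e+2)+(e+1)+\cdots+1$ points.
\end{proof}

\begin{lemma}\label{l:burst}
Suppose $1\leq t\leq e$ and $e+1+t\leq D$. Then
\[
c_{e+1+t}\geq\min\Bigl\{2^{t-1},\frac k{4t+4}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $n=e+1+t$, so $n\leq k/2$ by Lemma \ref{l:fisher}.
Use the fiber containing $\emptyset$. Call a word $S$ {\em minimal} if
$f(S)=|S|$. By Lemma \ref{l:fisher}, every word of size $e+1$ is minimal.
If $S$ is minimal and $F\subseteq S$, then $F$ is minimal.
In that case a codeword $B$ nearest to $F$ is also nearest to $S$, and $S+B$ is
the disjoint union of $S\setminus F$ and $F+B$. So $K(F)\subseteq K(S)$.

For $|F|=e+1$ put $N(F)=K(F)\setminus F$. This set has size
$\nu=c_{e+1}-e-1\geq1$. Let $|F_0|=e$, and let $p,v$ be distinct points outside
$F_0$. Then
\begin{equation}\label{e:symm}
v\in N(F_0+\{p\})\quad\Longleftrightarrow\quad p\in N(F_0+\{v\}),
\end{equation}
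since both conditions say that $F_0+\{p,v\}$ has level $e$.

Choose $n$ distinct points at random, one after another, and let $S$ be the
resulting word. Let $P$ be the probability that $S$ is minimal.
Minimality can first fail only at one of the last $t$ steps, and at each with
probability at most $c_n/(k-n)$. So
\begin{equation}\label{e:fail}
1-P\leq2tc_n/k.
\end{equation}

For a set $I$ of $e+1$ positions, let $F_I\subseteq S$ consist of the points
chosen at those positions. Let $Y(v)$ count the $I$ with $v\in N(F_I)$. Then
\[
Z:=\sum_vY(v)=\nu\binom n{e+1}\geq2^t.
\]
For $I\neq I'$, fix all the chosen points except one whose position lies in
$I'\setminus I$. By (\ref{e:symm}), the expected size of
$N(F_I)\cap N(F_{I'})$ is at most $2\nu^2/k$. Hence
$\Ex\sum_vY(v)^2\leq Z+2Z^2/k$.
If $S$ is minimal, then $Y$ is supported on $K(S)$, and
$\sum_vY(v)^2\geq Z^2/c_n$. Therefore $P\leq c_n(2^{-t}+2/k)$.
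Adding (\ref{e:fail}) gives $1\leq c_n\bigl(2^{-t}+(2t+2)/k\bigr)$.
\end{proof}

\noindent
From now on put $t=\min\{e,\lceil\lambda\rceil\}$. Let $n$ be the least positive
integer $n\leq D$ with $c_n\geq k/(32t)$, and let $n=D$ if there is none.

\begin{lemma}\label{l:n}
We have $n\leq e+O(\lambda)$ and $D-n=O(e\log t)$.
\end{lemma}

\begin{proof}
If $t=\lceil\lambda\rceil$, then $n\leq e+1+t$ by Lemma \ref{l:burst}.
Otherwise $t=e\leq\lambda$, and we may assume $n>2e+1$.
Then Lemma \ref{l:burst} gives $c_{2e+1}\geq2^{e-1}$.
So for some $j$ with $1\leq j\leq2e$ we have
\[
\delta_j\geq\frac{2^{e-1}}{2e+1}\geq16\cdot2^{e/2}.
\]
By Lemma \ref{l:many}, $c_{i+2e}\geq2^{e/2}c_i$ whenever $i\geq1$ and $i+6e<n$.
Iterating from $c_1=1$ gives $n\leq4\lambda+6e+1=O(\lambda)$.

If $n<D$, then $c_D/c_n\leq16t$. By Lemma \ref{l:theta}, $c_i$ doubles every
$17e$ steps between $n$ and $D$. This gives the second claim.
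\end{proof}

\noindent
We sharpen the second claim by estimating a multiplicity in two ways.
The lower estimate follows the pattern of Terwilliger's tree bound
\cite{terwMult}.

\begin{lemma}\label{l:near}
We have $D=e+o(e)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:n} and $\lambda=o(D)$, it suffices to show $D-n=o(e)$.
Suppose that $D-n\geq\eta e$ along a subsequence, with $0<\eta<1$ fixed.
Put $l=\lfloor\eta e/4\rfloor$.

For $n\leq i<D$ we have $\sqrt{b_ic_{i+1}}\geq k/(8\sqrt t)$.
In the Jacobi matrix of $\Delta$, take the principal submatrix on the indices
$n+3r$ and $n+3r+1$ for $0\leq r\leq l$. It is a direct sum of $l+1$ blocks of
size 2. By interlacing, $\Delta$ has $l+1$ distinct eigenvalues that are at least
$k/(8\sqrt t)$. The smallest of these is $\theta=k-2\xi$ with $l\leq\xi<k/2$.
Let $m$ be its multiplicity.

{\em Lower bound.} The cosines $u_0,\ldots,u_e$ of $\theta$ satisfy the same
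recurrence as in the cube. So $u_{|S|}$ is the mean of $(-1)^{|S\cap T|}$ over the
words $T$ of size $\xi$, provided $|S|\leq e$.
By Lemma \ref{l:fisher}, $\pi$ preserves distances between words of size at
most $l$. Hence $m$ is at least the rank of the Gram matrix of the functions
\[
T\mapsto(-1)^{|S\cap T|}\qquad(|S|\leq l)
\]
on the words of size $\xi$. Their span contains the indicator of
$S\subseteq T$ for each $S$ of size $l$.
Choose $l$ disjoint blocks of $\lfloor k/(2l)\rfloor$ points, and a set $T_0$ of
$\xi-l$ points outside them. Let $S$ run over the transversals of the blocks.
The corresponding indicators are linearly independent, as one sees by evaluating
them on the words $S\cup T_0$. By Lemma \ref{l:fisher},
\begin{equation}\label{e:lower}
m\geq\lfloor k/(2l)\rfloor^l\geq k^{l/2}.
\end{equation}

{\em Upper bound.} A closed walk of length $2n$ from a vertex of $\Delta$ takes
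$n$ steps away from that vertex and $n$ steps toward it. The $r$th inward step
from the end starts at distance at most $r$. So there are at most
$4^nk^nc_1\cdots c_n$ such walks. The order of $\Delta$ is
\[
2(k_0+\cdots+k_D)\leq2(D+1)k_D\leq
2(D+1)\frac{k^n(32t)^{D-n}}{c_1\cdots c_n}.
\]
The total number of closed walks of length $2n$ is at least $m\theta^{2n}$.
Since $4k^2/\theta^2\leq256t$, we obtain $m\leq2(D+1)(256t)^D$.
By Lemma \ref{l:n},
\[
\log m=O(\lambda\log t+e\log^2t).
\]
This is $o(e\lambda)$, because $t\leq e$ and $t\leq\lambda+1$.
That contradicts (\ref{e:lower}).
\end{proof}

\noindent
The last step adapts the 2-adic argument used by van Lint and Tiet\"av\"ainen
for perfect codes \cite{lint,tiet}.

\begin{proofof}{Proposition \ref{p:cube}}
Suppose that a sequence as in Notation \ref{n:cube} exists.
Write the eigenvalues of $\Gamma$ other than $k$ as $k-2\xi$.
The $D$ values of $\xi$ are distinct positive integers.
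The order of $\Gamma$ is a power of 2, so by (\ref{e:prod}) the product of their
odd parts is at most
\begin{equation}\label{e:odd}
c_1\cdots c_D\leq e!\,k^{D-e}.
\end{equation}

The leading $e\times e$ submatrix of the Jacobi matrix of $\Gamma$ has norm at
most $2\sqrt{ek}$. By interlacing, at most $D+1-e$ eigenvalues of $\Gamma$ exceed
$2\sqrt{ek}$, and at most $D+1-e$ lie below $-2\sqrt{ek}$.
Put $N=2e-D-1$, so that $N=e-o(e)$ by Lemma \ref{l:near}.
Then we can choose $N$ of the $\xi$ with $|\xi-k/2|\leq\sqrt{ek}$.
All of these exceed $k/3$.

List them in nonincreasing order of the largest power of 2 dividing them.
For the $r$th of them, this power divides $r$ distinct integers in an interval
of length $2\sqrt{ek}$. So for $r\geq2$ it is at most $2\sqrt{ek}/(r-1)$, and the
odd part is at least $(r-1)\sqrt{k/e}/6$. Comparing with (\ref{e:odd}) gives
\[
\Bigl(\frac{\sqrt{k/e}}6\Bigr)^{N-1}\leq\frac{e!}{(N-1)!}\,k^{D-e}\leq k^{o(e)}.
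\]
By Lemma \ref{l:fisher}, the left side is at least $k^{(1/4-o(1))e}$.
This is a contradiction.
\end{proofof}

%*****************************************************************************
\section{Quadrangles}
%*****************************************************************************

In this section $\Gamma$ is an arbitrary distance-regular graph. Put
\[
\gamma_i=(c_{i+1}-c_i)+(b_i-b_{i+1})\qquad(0\leq i<D).
\]
Given a vertex $w$, abbreviate $f(v)=\dist(w,v)$. Terwilliger \cite{terwQuad}
showed that $\gamma_i\geq a_1+2$ if there is an induced quadrangle.
We need to know what the excess counts.

\begin{lemma}\label{l:quad}
Let $x,z,y,z'$ be an induced quadrangle, in cyclic order, and let $0\leq i<D$.
The number of $w\in W_i(x,z)\cup W_i(z,x)$ with $f(x)+f(y)\neq f(z)+f(z')$ is at
most
\[
\frac{2k_ib_i}{kb_1}(\gamma_i-a_1-2).
\]
In particular $\gamma_i\geq a_1+2$.
\end{lemma}

\begin{proof}
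Put $\omega=k_ib_i/k$, and for a vertex $v$ put
\[
\Psi(v)=\sum_{w\in W_i(x,z)}\dist(w,v)-\sum_{w\in W_i(z,x)}\dist(w,v).
\]
This is also the difference of the sums over the balls of radius $i$ about $x$
and $z$. So $\Psi(v)=\Phi(\dist(x,v))-\Phi(\dist(z,v))$ for some function $\Phi$.
Thus $\Psi$ vanishes on the common neighbors of $x$ and $z$.
It takes a constant value $\psi$ on $W_1(z,x)$, and the value $-\psi$ on
$W_1(x,z)$. Also $\Psi(x)=-\omega$.

For $\dist(w,z)=l$, the sum of $\dist(w,v)$ over the neighbors $v$ of $z$ is
$kl+b_l-c_l$. Summing $\Psi$ over these neighbors therefore gives
$b_1\psi-\omega=\omega(k-\gamma_i)$, that is,
\[
\omega-\psi=\omega(\gamma_i-a_1-2)/b_1.
\]
Since $\Psi(y)-\Psi(z')=2\psi$, we have
\[
\sum_{w\in W_i(x,z)}\bigl(1-f(y)+f(z')\bigr)+
\sum_{w\in W_i(z,x)}\bigl(1+f(y)-f(z')\bigr)=2(\omega-\psi).
\]
Each term is a nonnegative integer, which is zero exactly when
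$f(x)+f(y)=f(z)+f(z')$.
\end{proof}

\begin{lemma}\label{l:logistic}
Suppose $\Gamma$ has an induced $K_{2,3}$. Then
\[
(k-b_i)b_i\leq10k(\gamma_{i-1}+\gamma_i)\qquad(0<i<D).
\]
\end{lemma}

\begin{proof}
Let the parts of the $K_{2,3}$ be $\{x,y\}$ and $\{z_1,z_2,z_3\}$.
Let $N$ be the number of $w\in\Gamma_i(x)$ with $f(z_1)\neq f(z_2)$.

For such a $w$ there is $l\in\{1,2\}$ with $f(x)+f(y)\neq f(z_l)+f(z_3)$.
If $f(z_l)\neq i$, then $w$ is counted by Lemma \ref{l:quad} for the edge $xz_l$
of this quadrangle, with index $i-1$ or $i$.
If $f(z_l)=i$, then $f(y)$ and $f(z_3)$ are distinct and both within 1 of $i$.
Then $w$ is counted for the edge $z_3y$, again with index $i-1$ or $i$.
Using $k_{i-1}b_{i-1}=k_ic_i$, we get
\begin{equation}\label{e:Nup}
N\leq8k_i(\gamma_{i-1}+\gamma_i)/b_1.
\end{equation}

For a lower bound, let $s$ be the number of $w$ with
$\max\{f(z_1),f(z_2)\}\leq i\leq f(x)$. It is the size of the intersection of the
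balls of radius $i$ about $z_1$ and $z_2$, minus the size of the ball of radius
$i-1$ about $x$. So $s$ is the same for all $kb_1$ ordered pairs of distinct
nonadjacent neighbors of $x$. Summing over these pairs gives
\[
kb_1s\leq k_i(k-b_i)^2+k_{i+1}c_{i+1}^2=k_i\bigl((k-b_i)^2+b_ic_{i+1}\bigr).
\]
At least $k_i(k-b_i)/k-s$ vertices of $\Gamma_i(x)$ have $f(z_1)\leq i<f(z_2)$.
By (\ref{e:pair}), another $k_ib_ic_i/(kb_1)$ have $f(z_2)<i<f(z_1)$. Hence
\begin{align*}
kb_1N/k_i&\geq(k-b_i)b_i-(k-b_i)(a_1+1)-b_i(c_{i+1}-c_i)\\
&\geq(k-b_i)b_i-2k\gamma_i.
\end{align*}
Combine this with (\ref{e:Nup}).
\end{proof}

%*****************************************************************************
\section{Proof}
%*****************************************************************************

We now assemble the three theorems.

\begin{proofof}{Theorem \ref{thm:bip}}
Use Notation \ref{n:bip}, and assume $D>50g^2\log k$.
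Then $k\geq g\geq4$ by Lemma \ref{l:quote}(i).
By Lemma \ref{l:theta}, we have $\delta_j\leq1$ for $j\leq2h$.
In particular $c_{h+1}=2$. By Lemma \ref{l:euclid}, $\delta_j=0$ for $h<j<2h$.
So $c_{h+1}=\cdots=c_{2h}=2$, and $c_{2h+1}=3$ by Lemma \ref{l:quote}(i).
Now Lemma \ref{l:plateau} gives $h\leq2$.
If $h=1$, then (i) holds by Lemma \ref{l:quote}(ii).
If $h=2$, then (ii) holds by Lemma \ref{l:quote}(iii).
\end{proofof}

\begin{proofof}{Theorem \ref{thm:main}}
The graph $2.\Gamma$ has valency $k$ and diameter $2D+1$.
Its girth is $g$ if $c_D>1$, and $g+1=2D+2$ if $c_D=1$.
Apply Theorem \ref{thm:bip} to it.
In case (i) of that theorem, Proposition \ref{p:cube} shows that $\Gamma$ is a
folded cube or $D\leq C_0\log k$.
In case (ii), the antipodal quotient $\Gamma$ is an Odd graph.
In case (iii), we have $D\leq25(g+1)^2\log k$.
So we may take $C=\max\{C_0,50\}$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm:k23}}
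Put $d=\lfloor D/2\rfloor$ and $r_i=(k-b_i)/b_i$.
Then $1/k\leq r_i\leq k$ for $1\leq i\leq d$.
Let $1\leq i<j\leq d$. Summing Lemma \ref{l:logistic} over the indices strictly
between $i$ and $j$ gives
\[
(j-i-1)(k-b_i)b_j\leq20k(c_j-c_i+b_i-b_j)\leq40k\min\{k-b_j,\,b_i\}.
\]
Here we used $c_j\leq k-b_j$ and $c_j\leq b_i$.
The larger of $k-b_j$ and $b_i$ is at least $k/2$, so the right side is at most
$80(k-b_j)b_i$. Thus $(j-i-1)r_i\leq80r_j$, and $r_i$ doubles every 161 steps.
It follows that $d\leq161(2\log k+1)$.
Since $k\geq3$, we conclude that $D\leq2d+1\leq1000\log k$.
\end{proofof}

%*****************************************************************************
% Bibliography
%*****************************************************************************

\end{document}
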